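\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\atom}{{\odot}}
\newcommand{\dSet}{{\odot}\mathbf{Set}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\pt}{\mathbf{1}}
\newcommand{\bd}{\partial}
\newcommand{\cl}[1]{\mathrm{cl}\{#1\}}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\gray}{\otimes}
\newcommand{\osim}[1]{\vec{\Delta}^{#1}}
\newcommand{\Sd}{\mathrm{Sd}_{\odot}}
\newcommand{\Jat}{J_{\mathrm{at}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
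\newtheorem*{qlem}{Quillen's lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{numbered}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}
  {\thmnumber{#2}\thmnote{\normalfont\ \ {\sffamily(#3)}.}}
\theoremstyle{numbered}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\setlist{itemsep=2pt,parsep=0pt,topsep=1ex}

\title{A short proof that diagrammatic sets\\ model homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Chanavat and Hadzihasanovic constructed a model structure on diagrammatic sets which is generated by boundaries and horns, is Quillen equivalent to simplicial sets in two ways, and is monoidal for the Gray product.
We prove their theorem without test categories or Cisinski's theory of anodyne extensions.
The proof rests on one computation: for a morphism that fills horns, the simplicial set of sections over a cell is the homotopy fibre.
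This yields both the model structure and the Quillen equivalences, and it only requires the horns with one missing face.
\end{abstract}

\section*{Introduction}

A category of presheaves is a practical model of homotopy types when it has a model structure equivalent to the classical one on simplicial sets, and its fibrations are detected by an explicit family of horns.
The second requirement is the delicate one: one must show that a weak equivalence which fills horns also fills boundaries.
For simplicial sets, this is traditionally done with minimal fibrations or with Kan's functor \(\mathrm{Ex}^\infty\).
For other shapes, the usual tool is Cisinski's theory of presheaves on Grothendieck's test categories \cite{Cis06}; see also \cite{Jar06}.

The shapes of this article are Hadzihasanovic's \emph{atoms} \cite{Had24}, a large class of directed cells which contains the oriented simplices and is closed under Gray products.
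Chanavat and Hadzihasanovic \cite{CH24a} organised them into a category \(\atom\), whose presheaves form the category \(\dSet\) of \emph{diagrammatic sets}, and proved the following.

\begin{thm*}
The category \(\dSet\) has a cofibrantly generated model structure in which
\begin{itemize}
\item the cofibrations are the monomorphisms, and are generated by the boundary inclusions of atoms;
\item the acyclic cofibrations are generated by the horn inclusions of atoms;
\item the weak equivalences are detected by the nerve of the category of elements.
\end{itemize}
Subdivision \(\Sd\colon \dSet \to \sSet\) is a left Quillen equivalence, and restriction to simplices \((-)_\Delta\colon \dSet \to \sSet\) is a right Quillen equivalence.
The Gray product makes \(\dSet\) a monoidal model category, and becomes the cartesian product in its homotopy category.
\end{thm*}

Their proof verifies the hypotheses of three general results, \cite[8.2.16, 8.2.19, 8.2.29]{Cis06}, which supply in turn the test category property, the generating acyclic cofibrations, and the first Quillen equivalence.
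The later articles \cite{CH24b, Cha25} treat \((\infty,n)\)-categories, and the comparison with spaces in \cite{CH24b} is deduced from the theorem above.
We know of no other proof.

We give a direct one.
Let \(p\colon X \to Y\) fill horns.
For each cell \(U \to Y\) there is a Kan complex \(\Gamma(U)\) of sections of \(p\) over \(U\).
The diagram \(\Gamma\) sends all morphisms to weak equivalences, because horns are contractible, and its homotopy colimit has the homotopy type of \(X\).
By the lemma underlying Quillen's Theorem~B, \(\Gamma(U)\) is therefore the homotopy fibre of \(p\).
We use this twice.
When \(p\) is a weak equivalence, the spaces of sections are contractible, so \(p\) fills boundaries: this gives the model structure.
When \(Y\) is the point, the space of sections over the point is \(X_\Delta\), so \(X_\Delta\) has the homotopy type of \(X\): this gives the Quillen equivalences.

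Thus the three results of \cite{Cis06}, with the theory behind them, are replaced by textbook facts on simplicial sets and model categories.
The combinatorial part shrinks too.
We do not need to embed regular directed complexes into presheaves, to describe the cells of a Day convolution, to take Gray products of submolecules, or to show that submolecule inclusions are anodyne.
The Eilenberg--Zilber property follows from one inequality (Lemma~\ref{lem:section}).

No result of \cite{CH24a} is assumed, but several ideas are taken from there: the definitions, the first step of Lemma~\ref{lem:tight}, the use of thinness to find sections, the pushout-product computation, and the behaviour of \(\Sd\) on simplices and Gray products.
Horns with one missing face are singled out in \cite{CH24b}, and we claim no priority for the fact that they suffice.
The principle that horns generate the acyclic cofibrations once all inclusions of representables are anodyne is Cisinski's \cite[8.2.19]{Cis06}; Lemma~\ref{lem:locally_constant} plays the role of that hypothesis.
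Our contribution is the direct route from there to the whole theorem, together with the shorter combinatorics.

\subsection*{Structure of the article}

Section~\ref{sec:atoms} proves that collapses of atoms have enough sections and that horns are contractible.
Section~\ref{sec:dsets} builds monomorphisms of diagrammatic sets from boundary inclusions and computes pushout-products.
Section~\ref{sec:homotopy} studies spaces of sections, and then proves the main theorem as Theorems~\ref{thm:model}, \ref{thm:equivalences} and~\ref{thm:monoidal}.

\subsection*{Notation and prerequisites}

In a poset, \(x \prec y\) means that \(y\) covers \(x\), \emph{closed} means downward closed, and \(\cl{x}\) is the set of elements \(\le x\).
We write \(N\) for the nerve and \(|{-}|\) for geometric realisation.
A simplicial set is \emph{contractible} if its realisation is.
For a class \(S\) of morphisms, \(l(S)\) and \(r(S)\) are its left and right lifting classes.

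Atoms, molecules and their maps are defined in \cite{Had24}.
We only use the following properties, all of which are also inputs to \cite{CH24a}; we follow the numbering of \cite{Had24} used there.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1}
An atom \(U\) is a finite graded poset with a greatest element \(\top\), equipped with an orientation.
Its boundary is \(\bd U = U \setminus \{\top\}\), and each \(\cl{x}\) is again an atom.
It is \emph{thin}: an interval of length 2 has exactly two intermediate elements \cite[Chapter 3]{Had24}.

\item\label{A2}
A map of atoms is, in particular, an order-preserving function \(f\) with \(f(\bd^\alpha_n x) = \bd^\alpha_n f(x)\) for all \(x\), \(n \ge 0\) and \(\alpha \in \{-,+\}\).
Here \(\bd^\alpha_n x\) is a closed subset of \(\cl{x}\) of dimension at most \(n\), equal to \(\cl{x}\) if \(n \ge \dim x\).
Maps do not increase dimension, and each factors as a surjective map followed by the inclusion of its image \(\cl{f(\top)}\).
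Bijective maps are invertible, atoms have no non-trivial automorphisms, and the point \(\pt\) is terminal \cite[Sections 6.2 and 6.3]{Had24}.

\item\label{A3}
The Gray product \(\gray\) is a monoidal structure on atoms and maps, with unit \(\pt\).
On underlying posets and functions it is the cartesian product \cite[Section 7.2]{Had24}.

\item\label{A4}
There is a full and faithful functor \([n] \mapsto \osim{n}\) from the simplex category \(\Delta\) to atoms and maps.
The poset \(\osim{n}\) consists of the non-empty subsets of \([n]\), and morphisms act by direct image \cite[Proposition 9.2.14]{Had24}.

\item\label{A5}
If \(V\) is a round molecule of dimension \(n\), for example an atom, then \((|NV|, |N\bd V|)\) is homeomorphic to \((D^n, S^{n-1})\) \cite[Proposition 10.3.2]{Had24}.

\item\label{A6}
The boundary of an atom \(U\) of dimension \(n > 0\) is the union of two molecules \(\bd^- U\) and \(\bd^+ U\).
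A \emph{rewritable submolecule} of \(\bd^\alpha U\) is, in particular, a closed subset which is a round molecule of dimension \(n-1\).
For each \(x \prec \top\), the subset \(\cl{x}\) is a rewritable submolecule of \(\bd^- U\) or \(\bd^+ U\) \cite[Lemma 4.1.5]{Had24}.
\end{enumerate}

On the simplicial side, we assume the classical model structure and its standard properties \cite{GJ99}.
Weak equivalences are stable under coproducts, finite products and filtered colimits.
They are stable under pushouts of spans with one leg a monomorphism (the \emph{gluing lemma}), and under pullbacks of cospans of Kan complexes with one leg a fibration (its \emph{dual}).
A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals.
The last vertex map \(\mathrm{sd}\, S \to S\) from the barycentric subdivision is a natural weak equivalence \cite{Kan57}.

For a small category \(\C\) and a functor \(F\colon \C^\op \to \sSet\), let \(\hocolim F\) be the simplicial set with
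\[
  (\hocolim F)_m = \coprod_{c_0 \to \dots \to c_m} F(c_m)_m .
\]
It projects to \(N\C\), and the fibre over \(c\) is \(F(c)\).
We call \(F\) \emph{locally constant} if it sends every morphism to a weak equivalence.
The next statement is from \cite[\S 1]{Qui73}; up to passing to opposite simplicial sets, it is \cite[Lemma IV.5.7]{GJ99}.

\begin{qlem}
If \(F\) is locally constant, then each \(F(c)\) maps by a weak equivalence to the homotopy fibre of \(\hocolim F \to N\C\) over \(c\). In particular,
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item\label{Q1} if \(N\C\) is contractible, each \(F(c) \to \hocolim F\) is a weak equivalence;
\item\label{Q2} if \(\hocolim F \to N\C\) is a weak equivalence, each \(F(c)\) is contractible.
\end{enumerate}
\end{qlem}

Finally, we use the recognition theorem \cite[Theorem 2.1.19]{Hov99}.
In a presheaf category, let \(I, J\) be sets of morphisms, and let \(\mathcal W\) be a class closed under retracts and satisfying 2-out-of-3.
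If
\[
  l(r(J)) \subseteq \mathcal W \cap l(r(I)) \qquad\text{and}\qquad r(I) = \mathcal W \cap r(J),
\]
then there is a model structure with weak equivalences \(\mathcal W\), generating cofibrations \(I\), and generating acyclic cofibrations \(J\).

\section{The category of atoms} \label{sec:atoms}

\subsection{Collapses and their sections}

\begin{dfn}[Cartesian map]
A map of atoms \(f\colon U \to V\) is \emph{cartesian} if, whenever \(y \le f(x)\), the set \(\{ z \le x \mid f(z) \le y \}\) has a greatest element and \(f\) sends it to \(y\).
We call this element the \emph{lift of \(y\) below \(x\)}.
A \emph{collapse} is a surjective cartesian map.
The category \(\atom\) is a skeleton of the category of atoms and cartesian maps.
\end{dfn}

\noindent
Inclusions are cartesian, and by \ref{A2} every morphism of \(\atom\) is a collapse followed by an inclusion.
The point is still terminal.
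Lifts in a product are taken componentwise, so the Gray product restricts to \(\atom\).
The functor of \ref{A4} lands in \(\atom\), since the lift of \(T \subseteq f(S)\) below \(S\) is \(S \cap f^{-1}(T)\).

\begin{dfn}[Tight element]
Given a cartesian map \(f\colon U \to V\), we call \(x \in U\) \emph{tight} if \(\dim f(x) = \dim x\).
\end{dfn}

\begin{lem} \label{lem:tight}
If \(x\) is tight, then \(f\) restricts to an isomorphism \(\cl{x} \to \cl{f(x)}\).
In particular, a collapse in \(\atom\) between atoms of equal dimension is an identity.
\end{lem}
\begin{proof}
Let \(w \prec x\).
As \(\dim f(w) \le \dim w < \dim f(x)\), there is \(y\) with \(f(w) \le y \prec f(x)\).
Its lift \(y'\) below \(x\) satisfies \(w \le y' < x\), so \(y' = w\) and \(w\) is tight.
By descending induction, all elements of \(\cl{x}\) are tight.
Now any \(w \le x\) lies under the lift of \(f(w)\) below \(x\), and has the same dimension, so the two are equal.
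Hence the surjective map \(\cl{x} \to \cl{f(x)}\) is injective.
\end{proof}

\begin{lem} \label{lem:section}
Let \(p\colon U \surj V\) be a collapse and \(x \in U\).
Then \(p\) has a section \(s\) such that \(sp(x) \le x\).
\end{lem}
\begin{proof}
By \ref{A2} with \(n = \dim p(x)\), there is \(x_0 \in \bd^-_n x\) with \(p(x_0) = p(x)\).
It has dimension at most \(n\), so it is tight.
Choose a maximal tight element \(z \ge x_0\).
It suffices to show that \(p(z) = \top\), for then Lemma~\ref{lem:tight} gives a section \(s\) with image \(\cl{z}\), and \(sp(x) = x_0 \le x\).

Suppose instead that \(p(z) \prec y\) for some \(y\).
The lift of \(y\) below \(\top\) lies above \(z\), so we can choose a minimal \(w > z\) with \(p(w) = y\).
Every \(t\) with \(z \le t < w\) then has \(p(t) = p(z)\).
So the lift \(z'\) of \(p(z)\) below \(w\) is the greatest such \(t\), and in particular \(z' \prec w\).
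If \(z \ne z'\), choose \(t\) with \(z \le t \prec z'\); then \(z'\) is the only intermediate element of \([t, w]\), against thinness.
Hence \(z \prec w\).
But then \(w\) is tight, against the maximality of \(z\).
\end{proof}

\subsection{Horns}

\begin{dfn}[Horn]
Let \(U\) be an atom of positive dimension and \(V\) a rewritable submolecule of \(\bd^- U\) or \(\bd^+ U\).
The corresponding \emph{horn} is \(\Lambda^V_U \coloneqq \bd U \setminus (V \setminus \bd V)\).
When \(V = \cl{x}\) for some \(x \prec \top\), we obtain the \emph{atomic horn} \(\Lambda^x_U = U \setminus \{\top, x\}\).
\end{dfn}

\begin{lem} \label{lem:horn}
Every horn \(\Lambda = \Lambda^V_U\) is a closed subset with contractible nerve.
\end{lem}
\begin{proof}
By \ref{A5} and \ref{A6}, \(|N\bd U|\) is a sphere, and \(|NV|\) is a ball of the same dimension with boundary \(|N\bd V|\).
The interior of the ball is open in the sphere by invariance of domain, so \(V \setminus \bd V\) is upward closed in \(\bd U\), and \(\Lambda\) is closed.
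The sphere is thus the union of \(|N\Lambda|\) and \(|NV|\) along \(|N\bd V|\).
Removing the centre of the ball leaves a punctured sphere, which is contractible and deformation retracts onto \(|N\Lambda|\).
\end{proof}

\section{Diagrammatic sets} \label{sec:dsets}

\begin{dfn}[Diagrammatic set]
We write \(\dSet\) for the category of presheaves on \(\atom\), called \emph{diagrammatic sets}, and regard atoms as representable presheaves.
A \emph{cell} of \(X\) is a morphism \(u\colon U \to X\) from an atom.
It is \emph{non-degenerate} if it is not of the form \(vp\) with \(p\) a non-identity collapse.
\end{dfn}

\noindent
We identify a closed subset \(K\) of an atom \(U\) with the subpresheaf of those \(f\colon V \to U\) for which \(f(\top) \in K\).
This respects unions and intersections, and sends \(\cl{x}\) to the presheaf that it represents.
We let \(I\), \(J\) and \(\Jat \subseteq J\) be the sets of inclusions into atoms of their boundaries, horns and atomic horns, respectively.

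\begin{prop} \label{prop:cellular}
Each cell of a diagrammatic set is uniquely of the form \(vp\), with \(p\) a collapse and \(v\) non-degenerate.
The class of monomorphisms is \(l(r(I))\).
\end{prop}
\begin{proof}
Non-identity collapses lower dimension by Lemma~\ref{lem:tight}, so a decomposition exists.
Let \(vp = v'p'\) be two of them, and let \(s\) be any section of \(p\).
Since \(v = v'(p's)\) is non-degenerate, \(p's\) is an inclusion.
By symmetry, the domains of \(v\) and \(v'\) have the same dimension, so \(p's\) is an identity and \(v = v'\).
Given \(x\), take \(s\) as in Lemma~\ref{lem:section}.
Then
\[
  p(x) = p'sp(x) \le p'(x),
\]
and \(p = p'\) by symmetry.

For \(X \subseteq Y\) and \(n \ge -1\), let \(Y_n\) consist of the cells of \(Y\) which lie in \(X\) or factor through an atom of dimension at most \(n\).
A cell in \(Y_n\) but not in \(Y_{n-1}\) is uniquely of the form \(vp\), where \(v\colon V \to Y\) is a non-degenerate \(n\)-dimensional cell outside \(X\), and \(p\) is a collapse, that is, a cell of \(V\) outside \(\bd V\).
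So \(Y_{n-1} \incl Y_n\) is a pushout of \(\coprod_v (\bd V \incl V)\), and \(X \incl Y\) is in \(l(r(I))\).
Conversely, monomorphisms of presheaves are closed under pushouts, transfinite composites and retracts.
\end{proof}

\begin{dfn}[Gray product, subdivision and restriction]
Day convolution \cite{Day70} extends \(\gray\) to a biclosed monoidal structure on \(\dSet\).
Its unit is terminal, so there are natural projections \(X \leftarrow X \gray Y \to Y\).
We let
\[
  \Sd\colon \dSet \to \sSet, \qquad i_\Delta\colon \sSet \to \dSet
\]
be the colimit-preserving extensions of \(U \mapsto NU\) and \(\Delta^n \mapsto \osim{n}\).
Both have right adjoints.
That of \(i_\Delta\) is the \emph{restriction} \(X \mapsto X_\Delta\), where \((X_\Delta)_n = X(\osim{n})\).
\end{dfn}

\noindent
There are natural isomorphisms
\begin{equation} \label{eq:sd}
  \Sd\, i_\Delta S \cong \mathrm{sd}\, S, \qquad \Sd(X \gray Y) \cong \Sd X \times \Sd Y,
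\end{equation}
the second induced by the projections.
Indeed, they hold on representables by \ref{A4} and \ref{A3}, and both sides preserve colimits in each variable.

\begin{lem} \label{lem:closed}
Let \(K \subseteq U\) and \(L \subseteq V\) be closed subsets of atoms, and let \(S \subseteq \Delta^n\) be a simplicial subset. Then
\begin{enumerate}
\item \(\Sd K \to \Sd U\) is the inclusion \(NK \incl NU\);
\item \(K \gray L \to U \gray V\) is the inclusion of the closed subset \(K \times L\);
\item \(i_\Delta S \to \osim{n}\) is the inclusion of the closed subset of faces belonging to \(S\).
\end{enumerate}
\end{lem}
\begin{proof}
Let a set \(A\) be the union of an increasing family \((A_x)\) indexed by a poset.
If each \(a \in A\) has a least index \(x\) with \(a \in A_x\), then \(A = \colim_x A_x\).
This applies to the cells \(f\) of \(K\), with least index \(f(\top)\), and to the chains in \(K\), with least index their last element.
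Hence
\[
  K = \colim_{x \in K} \cl{x}, \qquad NK = \colim_{x \in K} N\cl{x}.
\]
In the same way, \(S\) is the colimit of its faces.
The claims follow because \(\Sd\), \(i_\Delta\) and \(\gray\) preserve colimits in each variable, and \(\cl{x} \gray \cl{y} = \cl{(x,y)}\).
\end{proof}

\begin{cor} \label{cor:generators}
\leavevmode
\begin{enumerate}
\item \(\Sd\) preserves monomorphisms and sends \(l(r(J))\) to acyclic cofibrations.
\item The pushout-product for \(\gray\) of two monomorphisms is a monomorphism, and it lies in \(l(r(\Jat))\) if either of them does.
\item \(i_\Delta\) sends simplicial boundary inclusions into \(I\), and simplicial horn inclusions into \(\Jat\).
\end{enumerate}
\end{cor}
\begin{proof}
The first claim can be checked on \(I\) and \(J\), where it follows from Lemmas~\ref{lem:closed} and~\ref{lem:horn}.
The third is immediate from Lemma~\ref{lem:closed}.
The second can also be checked on generators, since \(\gray\) is biclosed \cite[Lemma 4.2.4]{Hov99}.
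By Lemma~\ref{lem:closed}, the pushout-product of \(K \incl U\) and \(L \incl V\) is the inclusion of the complement of \((U \setminus K) \times (V \setminus L)\) in \(U \gray V\).
For two boundaries, this omits only the greatest element, so it is in \(I\).
For a boundary and an atomic horn, in either order, it omits the greatest element and one element covered by it, so it is in \(\Jat\).
\end{proof}

\section{Homotopy theory} \label{sec:homotopy}

\subsection{Weak equivalences}

\begin{dfn}[Weak equivalence]
Let \(EX \coloneqq N(\atom/X)\) be the nerve of the category of elements of \(X\).
A morphism \(f\) of diagrammatic sets is a \emph{weak equivalence} if \(Ef\) is one.
These are the \(\infty\)-equivalences of \cite{CH24a}.
\end{dfn}

\begin{lem} \label{lem:E_Sd}
There is a natural weak equivalence \(EX \to \Sd X\).
Consequently, \(\Sd\) preserves and reflects weak equivalences.
\end{lem}
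\begin{proof}
Since \((EX)_m = \coprod_{U_0 \to \dots \to U_m} X(U_m)\), the functor \(E\) preserves colimits and monomorphisms, as does \(\Sd\).
The functors \(\atom/U \to U\), \(f \mapsto f(\top)\), are natural in the atom \(U\), so their nerves extend to a natural map \(EX \to \Sd X\).
It is a weak equivalence on atoms, because \(\atom/U\) and \(U\) have terminal objects.
By induction on \(n\), it is one whenever all cells of \(X\) factor through atoms of dimension at most \(n\): apply the gluing lemma to the pushouts in the proof of Proposition~\ref{prop:cellular} for \(\varnothing \subseteq X\).
The general case follows by taking the union over \(n\).
\end{proof}

\begin{lem} \label{lem:trivial}
Every \(q\colon X \to Y\) in \(r(I)\) is a weak equivalence.
\end{lem}
\begin{proof}
Lifting against the monomorphisms \(\varnothing \incl Y\) and \(X \amalg X \incl \osim{1} \gray X\), we obtain a section \(s\) of \(q\) and a morphism \(\osim{1} \gray X \to X\) extending \((sq, \id_X)\).
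By \eqref{eq:sd}, the latter realises to a homotopy from \(|\Sd(sq)|\) to the identity.
So \(|\Sd q|\) is a homotopy equivalence.
\end{proof}

\subsection{Spaces of sections}

Throughout this subsection, we fix a morphism \(p\colon X \to Y\) in \(r(\Jat)\).

\begin{dfn}[Space of sections]
For a diagrammatic set \(A\) over \(Y\), let \(\Gamma(A)\) be the simplicial set
\[
  \Gamma(A)_n \coloneqq \mathrm{Hom}_Y(\osim{n} \gray A,\, X),
\]
where \(\osim{n} \gray A\) lies over \(Y\) through its projection to \(A\).
\end{dfn}

\noindent
The contravariant functor \(\Gamma\) takes colimits in \(\dSet/Y\) to limits, and a map \(S \to \Gamma(A)\) is the same as a morphism \(i_\Delta S \gray A \to X\) over \(Y\).
Transposing lifting problems and using Corollary~\ref{cor:generators}, we see that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} \(\Gamma\) sends monomorphisms to Kan fibrations;
\item\label{S2} \(\Gamma\) sends atomic horn inclusions to acyclic Kan fibrations.
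\end{enumerate}
As \(\Gamma(\varnothing)\) is a point, every \(\Gamma(A)\) is a Kan complex.

\begin{lem} \label{lem:locally_constant}
The restriction of \(\Gamma\) to \(\atom/Y\) is locally constant.
\end{lem}
\begin{proof}
Maps of atoms send vertices, that is, 0-dimensional elements, to vertices.
By 2-out-of-3, it therefore suffices to show that \(\Gamma(U) \to \Gamma(\{v\})\) is a weak equivalence for each cell \(U \to Y\) and each vertex \(v\) of \(U\).
We argue by induction on \(\dim U\), the case of the point being trivial.
If \(\dim U > 0\), some atomic horn \(\Lambda\) of \(U\) contains \(v\); in dimension 1, this is because there are two vertices.
By \ref{S2}, we only have to show that \(\Gamma(\Lambda) \to \Gamma(\{v\})\) is a weak equivalence.

The functor \(F\colon \Lambda^\op \to \sSet\), \(x \mapsto \Gamma(\cl{x})\), is locally constant by the inductive hypothesis.
Choose a weak equivalence \(\hocolim F \to Z\) to a Kan complex.
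By Lemma~\ref{lem:horn} and \ref{Q1}, each \(F(x) \to Z\) is a weak equivalence.
For closed \(K \subseteq \Lambda\), the map
\[
  \Gamma(K) \times NK \to \hocolim F, \qquad
  (\gamma,\ x_0 \le \dots \le x_m) \mapsto (x_0 \le \dots \le x_m,\ \gamma|_{\cl{x_m}})
\]
induces a map \(\varphi_K\colon \Gamma(K) \to Z^{NK}\), natural in \(K\).

We show by induction on the number of elements of \(K\) that \(\varphi_K\) is a weak equivalence.
If \(K\) is empty, both sides are points.
If \(K = \cl{x}\), evaluation at \(x\) is a weak equivalence \(Z^{NK} \to Z\), and its composite with \(\varphi_K\) is the weak equivalence \(F(x) \to Z\).
Otherwise, \(K\) is the union of two smaller closed subsets.
Both sides turn this union into a pullback of fibrations between Kan complexes, so the dual gluing lemma applies.

In particular, \(\varphi_\Lambda\) and \(\varphi_{\{v\}}\) are weak equivalences.
So is \(Z^{N\Lambda} \to Z^{N\{v\}}\), since \(N\Lambda\) is contractible, and hence so is \(\Gamma(\Lambda) \to \Gamma(\{v\})\).
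\end{proof}

\begin{lem} \label{lem:total}
Let \(T\) be the homotopy colimit of the restriction of \(\Gamma\) to \(\atom/Y\).
There is a weak equivalence \(EX \to T\) over \(EY\), natural in \(X\) over \(Y\).
\end{lem}
\begin{proof}
Let \(X^{(n)}\) be the diagrammatic set over \(Y\) whose cells above \(U \to Y\) are the \(n\)-simplices of \(\Gamma(U)\).
Then \(\mathrm{Hom}_Y(A, X^{(n)}) = \Gamma(A)_n\) for every \(A\), we have \(X^{(0)} = X\), and \(T\) is by definition the diagonal of the bisimplicial set \([n] \mapsto EX^{(n)}\).

A vertex \(\Delta^0 \to \Delta^n\) induces a morphism \(X^{(n)} \to X\).
A lifting problem of \(\bd U \incl U\) against it amounts to one of \(\Delta^0 \to \Delta^n\) against \(\Gamma(U) \to \Gamma(\bd U)\), which has a solution by \ref{S1}.
By Lemma~\ref{lem:trivial}, \(X^{(n)} \to X\) is a weak equivalence, and then so is its section \(X \to X^{(n)}\) induced by \(\Delta^n \to \Delta^0\).
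These sections are natural in \([n]\) and lie over \(Y\).
Applying \(E\) and taking diagonals gives the result.
\end{proof}

\begin{prop} \label{prop:key}
If \(p\) is a weak equivalence, then \(p \in r(I)\).
\end{prop}
\begin{proof}
By Lemma~\ref{lem:total}, \(T \to EY\) is a weak equivalence.
By Lemma~\ref{lem:locally_constant} and \ref{Q2}, \(\Gamma(U)\) is contractible for every cell \(U \to Y\).
We show by induction on \(\dim U\) that the Kan fibration \(\Gamma(U) \to \Gamma(\bd U)\) is acyclic.
By the proof of Proposition~\ref{prop:cellular}, \(\bd U\) is built from \(\varnothing\) by attaching atoms of smaller dimension along their boundaries.
So \(\Gamma(\bd U) \to \Gamma(\varnothing)\) is an acyclic fibration, and \(\Gamma(\bd U)\) is contractible too, which completes the induction.
In particular, \(\Gamma(U) \to \Gamma(\bd U)\) is surjective on vertices, and this is the required lifting property.
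\end{proof}

\begin{prop} \label{prop:restriction}
If \(X \to \pt\) is in \(r(\Jat)\), there are weak equivalences
\[
  X_\Delta \longrightarrow T \longleftarrow EX \longrightarrow \Sd X,
\]
natural in \(X\).
\end{prop}
\begin{proof}
Take \(Y = \pt\).
Then \(\Gamma(\pt) = X_\Delta\), and \(\atom/Y = \atom\) has a terminal object.
So the inclusion \(\Gamma(\pt) \to T\) is a weak equivalence by Lemma~\ref{lem:locally_constant} and \ref{Q1}.
The other two maps come from Lemmas~\ref{lem:total} and~\ref{lem:E_Sd}.
\end{proof}

\subsection{The model structure}

\begin{thm} \label{thm:model}
The monomorphisms and the weak equivalences are the cofibrations and weak equivalences of a model structure on \(\dSet\).
The set \(I\) generates its cofibrations, and each of \(J\) and \(\Jat\) generates its acyclic cofibrations.
\end{thm}
\begin{proof}
We apply the recognition theorem to \(I\) and \(J'\), where \(J'\) is \(J\) or \(\Jat\).
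Weak equivalences inherit 2-out-of-3 and closure under retracts from \(\sSet\), and \(l(r(I))\) is the class of monomorphisms by Proposition~\ref{prop:cellular}.
Horn inclusions are monomorphisms, so \(l(r(J')) \subseteq l(r(I))\) and \(r(I) \subseteq r(J')\).
Morphisms in \(l(r(J'))\) are weak equivalences by Corollary~\ref{cor:generators} and Lemma~\ref{lem:E_Sd}, and so are those in \(r(I)\) by Lemma~\ref{lem:trivial}.
Finally, a weak equivalence in \(r(J') \subseteq r(\Jat)\) is in \(r(I)\) by Proposition~\ref{prop:key}.
\end{proof}

\begin{thm} \label{thm:equivalences}
The functor \(\Sd\) is a left Quillen equivalence, and \((-)_\Delta\) is a right Quillen equivalence.
\end{thm}
\begin{proof}
Both \(\Sd\) and \(i_\Delta\) are left Quillen by Corollary~\ref{cor:generators}.
Let \(\mathsf L \dashv \mathsf R\) be the derived adjunction of \(i_\Delta \dashv (-)_\Delta\).
By Proposition~\ref{prop:restriction}, \(\mathsf R\) is isomorphic to the functor induced by \(\Sd\) on homotopy categories, so it is enough to show that \(\mathsf R\) is an equivalence.

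By \eqref{eq:sd} and the last vertex map, \(\mathsf{RL}\) is naturally isomorphic to the identity.
This forces the unit to be invertible, by the argument of \cite[Lemma A1.1.1]{Joh02}: transported to the identity functor, the unit \(\eta\) and multiplication \(\mu\) of the monad \(\mathsf{RL}\) satisfy \(\mu\eta = \id\), and they commute by naturality.
By a triangle identity, \(\mathsf R\) then inverts the counit.
Since \(\Sd\) reflects weak equivalences, \(\mathsf R\) reflects isomorphisms, so the counit is invertible as well.
\end{proof}

\begin{thm} \label{thm:monoidal}
The model structure is monoidal for the Gray product, and the projections exhibit \(X \gray Y\) as the product of \(X\) and \(Y\) in the homotopy category.
\end{thm}
\begin{proof}
The acyclic cofibrations are \(l(r(\Jat))\), so the pushout-product axiom is part of Corollary~\ref{cor:generators}.
Every object is cofibrant, so the unit axiom holds and \(\gray\) computes its own derived functor.
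By \eqref{eq:sd}, \(\Sd\) sends the two projections to a product diagram in \(\sSet\), which remains one in the homotopy category of \(\sSet\).
The equivalence of homotopy categories induced by \(\Sd\) reflects products.
\end{proof}

\begin{rmk}
Fibrancy cannot be dropped from Proposition~\ref{prop:restriction}.
Let \(U\) be the 2-globe, with two vertices, two edges and one 2-dimensional element.
It is not a face of a simplex, so by Lemma~\ref{lem:section} no simplex collapses onto it.
Hence \(U_\Delta = (\bd U)_\Delta\) is a circle, whereas \(\Sd U\) is contractible.
The argument in \cite{CH24a} that \(\atom\) is a \emph{strict} test category uses the comparison of \(X_\Delta\) with \(\Sd X\) for arbitrary \(X\).
That claim is not part of the main theorem, and we neither use it nor prove it.
\end{rmk}

\end{document}
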